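\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\numberwithin{equation}{section}

\begin{document}

\title[Periodic Schr\"odinger systems without monotonicity]{Ground states and infinitely many solutions of periodic Schr\"odinger systems without monotonicity or symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the system $-\Delta u_i+V_i(x)u_i=\partial_{u_i}F(x,u)$ on $\R^N$, $i=1,\dots,K$, with periodic data, $0\notin\sigma(-\Delta+V_i)$, and a superquadratic subcritical $F$. Mederski obtained a ground state under a vector monotonicity condition. We replace it by much weaker conditions, which are sharp: for $N\geq2$ our growth condition cannot be relaxed from $o(\cdot)$ to $O(\cdot)$. Under the same conditions there are infinitely many geometrically distinct solutions, although $F$ need not be even, convex or twice differentiable. If $N\geq 2$ and $F=\Gamma(x)W(|u|)$, this multiplicity holds with the monotonicity condition simply deleted.
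\end{abstract}

\maketitle

\noindent{\bf MSC 2020:} Primary: 35J47; Secondary: 35J20, 35Q55, 35B45, 37B30.

\noindent{\bf Keywords:} gap soliton, ground state, strongly indefinite functional, Nehari-Pankov manifold, a priori bound, Conley index, Schr\"odinger system.

\section*{Introduction}
\setcounter{section}{1}

This paper deals with the gradient system
\begin{equation}\label{eq}
-\Delta u_i+V_i(x)u_i=f_i(x,u)\quad\hbox{in }\R^N,\qquad i=1,\dots,K,
\end{equation}
for $u\in X:=H^1(\R^N)^K$. Its solutions model gap solitons in photonic crystals and standing waves of condensates in periodic potentials, see \cite{Pankov,Med}. Let $L:=\mathrm{diag}(-\Delta+V_i)$. We start from the following assumptions of Mederski \cite{Med}. Pointwise conditions are meant for a.e. $x$ and all $u$.
\begin{itemize}
\item[(V)] The $V_i\in L^\infty(\R^N)$ are $\Z^N$-periodic and $0\notin\sigma(L)$.
\item[(F1)] $f=\partial_uF$ is a Carath\'eodory function, $\Z^N$-periodic in $x$, and $F(x,0)=0$.
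\item[(F2)] $|f(x,u)|\leq C(1+|u|^{p-1})$ for some $2<p<2^*=2N/(N-2)_+$.
\item[(F3)] $f(x,u)=o(|u|)$ as $u\to0$, uniformly in $x$.
\item[(F4)] $f(x,u)u\geq2F(x,u)\geq0$.
\item[(F5)] $F(x,u)/|u|^2\to\infty$ as $|u|\to\infty$, uniformly in $x$.
\end{itemize}
The solutions of \eqref{eq} are the critical points of
$$\J(u)=\frac12\sum_{i=1}^K\int_{\R^N}|\nabla u_i|^2+V_i(x)u_i^2\,dx-\int_{\R^N}F(x,u)\,dx.$$
A {\em ground state} is a nontrivial solution with the least energy $\J$. Two solutions are {\em geometrically distinct} if they are not $\Z^N$-translates of each other. Let $X=X^+\oplus X^-$ be the splitting given by the positive and negative parts of $\sigma(L)$, and put
$$c_*:=\inf_{w\in X^+\setminus\{0\}}\ \sup_{\R^+w\oplus X^-}\J,\qquad \cN:=\{u\in X\setminus X^-:\ \J'(u)|_{\R u\oplus X^-}=0\}.$$
By \cite[Theorem 1.1]{Med}, some solution minimizes $\J$ on the Nehari-Pankov manifold $\cN$, and so is a ground state, provided that in addition
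\begin{itemize}
\item[(F6)] $\displaystyle F(x,u)-F(x,v)\leq\frac{(f(x,u)u)^2-(f(x,u)v)^2}{2f(x,u)u}$ whenever $f(x,u)v=f(x,v)u>0$.
\end{itemize}
This extends to systems the monotonicity conditions of Szulkin and Weth \cite{SW} and Liu \cite{Liu}, and it forces $F(x,\cdot)$ to be convex. We ask how much of (F6) is needed. Write
$$G(x,u):=\frac{F(x,u)}{|u|^2},\qquad H(x,u):=\frac12f(x,u)u-F(x,u),\qquad\lambda^+:=\min\big(\sigma(L)\cap(0,\infty)\big),$$
with $G(x,0):=0$, and consider the following conditions.
\begin{itemize}
\item[(F5$'$)] For a.e. $x$, $G(x,u)\to\infty$ as $|u|\to\infty$.
\item[(F7)] There is $0\leq\lambda<\lambda^+$ such that $|f(x,u)|^2\leq\lambda f(x,u)u$ whenever $H(x,u)=0$.
\item[(F8)] Uniformly as $G(x,u)\to\infty$,
$$G=O(H)\ \hbox{ if }N=1,\qquad G\log G=o(H)\ \hbox{ if }N=2,\qquad G^{N/2}=o(H)\ \hbox{ if }N\geq3.$$
\end{itemize}
Since $f=0$ at the zeros of $F\geq0$, (F7) holds if $H>0$ wherever $F>0$. Our main result is the following.

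\begin{Th}\label{Th1}
Assume (V), (F1)--(F4), (F5$\,'$), (F7) and (F8).
\begin{itemize}
\item[(a)] System \eqref{eq} has a ground state $u$, and $0<\J(u)\leq c_*<\infty$.
\item[(b)] For every $E>2c_*$ there are infinitely many geometrically distinct solutions with $\J\leq E$.
\end{itemize}
Conditions (F1)--(F6) imply (F7) and (F8), and in that case $\J(u)=c_*=\inf_\cN\J$.
\end{Th}

The next result shows that (F7) and (F8) are sharp. In particular, there is no $N$ or $K$ for which (F6) can simply be omitted from the theorem of \cite{Med}.

\begin{Th}\label{Th2}
Let $K\geq1$ and $V_i\equiv1$.
\begin{itemize}
\item[(a)] For every $N\geq2$ there is $F$ satisfying (F1)--(F5), (F7), and (F8) with $O(H)$ in place of $o(H)$, such that \eqref{eq} has no ground state.
\item[(b)] For $N=1$ there is $F$ satisfying (F1)--(F5), (F8), and (F7) with $\lambda=\lambda^+$, such that \eqref{eq} has only the trivial solution.
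\end{itemize}
\end{Th}

If one asks only for nontrivial solutions, both conditions can be dropped for a large class of nonlinearities:
\begin{itemize}
\item[(F9)] There are $C>0$ and a continuous $h\geq0$ such that $h(|u|)\leq H(x,u)\leq Ch(|u|)$. If $K=1$, one may have $h(u)$ in place of $h(|u|)$.
\end{itemize}

\begin{Th}\label{Th3}
If $N\geq2$ and (V), (F1)--(F5), (F9) hold, then \eqref{eq} has infinitely many geometrically distinct solutions.
\end{Th}

Given (F1)--(F5), condition (F9) holds for $F=\Gamma(x)W(|u|)$ and, if $K=1$, for $F=\Gamma(x)W(u)$, where $\Gamma$ lies between two positive constants. An example is $F=|u|^2(s+\sin s)$ with $s=\log(1+|u|^2)$. Here $H$ vanishes on arbitrarily large spheres.

Let us compare these theorems with earlier work. For $K=1$, conditions of the type (F8) go back to Ding and Lee \cite{DL}. They assumed that $H>0$ for $u\neq0$ and that
\begin{equation}\label{DL}
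(|f(x,u)|/|u|)^s\leq CH(x,u)\quad\hbox{for large }|u|,\hbox{ with some }s>\max\{1,N/2\}.
\end{equation}
The result closest to Theorem \ref{Th1}(a) is due to Tang \cite[Theorem 1.3]{Tang2}, see also \cite{Tang1}. It gives a nontrivial solution for $K=1$ under (F5$'$), provided that the inequality in \eqref{DL} holds wherever $f/u\geq\lambda$, for some $\lambda<\lambda^+$. Either set of assumptions implies (F7) and (F8). Our growth condition involves only $F$ and its radial derivative, and it reaches the exact threshold. For $N\geq3$ the example in Theorem \ref{Th2}(a) even satisfies \eqref{DL} with $s=N/2$.

Infinitely many solutions were found for odd $f$ in \cite{KS1,DL,SW,BM}, and under weak monotonicity by de Paiva, Kryszewski and Szulkin \cite{PKS}. Without oddness there are the multibump constructions of S\'er\'e \cite{Sere} and Coti Zelati and Rabinowitz \cite{CZR}, extended to spectral gaps in \cite{Ack,Chen,KS2}. As far as we know, these need a differentiable $f$ and the Ambrosetti-Rabinowitz condition, and Theorem \ref{Th1}(b) is new even for $K=1$ under (F1)--(F6). We do not treat nonlinearities that are superquadratic only on a part of $\R^N$ \cite{TCLY,BM}, or sign-changing $F$ \cite{Bie}.

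Three questions remain open here: whether (F8) is optimal for $N=1$, whether a ground state exists in Theorem \ref{Th3}, and whether (V), (F1)--(F5) alone give a nontrivial solution for $N\geq2$.

Section \ref{sec:index} collects facts on the Conley index in finite dimensions. In Section \ref{sec:setting} we approximate \eqref{eq} by problems on large tori, as in \cite{Pankov}. Section \ref{sec:glue} shows that an a priori bound for these problems gives both existence and multiplicity. We prove the bound, and with it Theorems \ref{Th1} and \ref{Th3}, in Section \ref{sec:bounds}. Section \ref{sec:ex} is independent of the others and contains the proof of Theorem \ref{Th2}.

\section{Critical point theory - a local index}\label{sec:index}

Let $Y$ be a finite-dimensional Euclidean space and fix $r>0$. For $\gamma\in Y$, let $Q_r(\gamma)$ be the closed ball of radius $r$ about $\gamma$. For $\gamma\in Y\times Y$, let it be the product of the two such balls. If $\Phi$ is of class $\cC^1$, we call $(\Phi,\gamma)$ {\em admissible} with constant $\kappa>0$ if
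$$|\nabla\Phi|>\kappa\ \hbox{ on }Q_r(\gamma)\setminus\operatorname{int}Q_{r/2}(\gamma),\qquad|\Phi-\Phi(\gamma)|<\kappa r/4\ \hbox{ at all critical points in }Q_r(\gamma).$$
This property is stable under $\cC^1$-small perturbations.

If $\Phi$ is also smooth, then $Q_r(\gamma)$ is an isolating neighborhood for the negative gradient flow. Indeed, a full orbit in $Q_r(\gamma)$ has its limit sets in $Q_{r/2}(\gamma)$. If it touched $\partial Q_r(\gamma)$, then $\Phi$ would drop along it by at least $\kappa r$, which is impossible. Let $i(\Phi,\gamma)$ be the total dimension of the $\Z_2$-homology Conley index of the maximal invariant set in $Q_r(\gamma)$. For $\Phi\in\cC^1$ we define $i(\Phi,\gamma)$ by smooth approximation. By the continuation property, the choice of approximation does not matter. We refer to \cite{Conley,Sal} for this property, the product formula and the Morse inequalities.

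\begin{Lem}\label{LemIndex}
Suppose that all pairs below are admissible.
\begin{itemize}
\item[(a)] If $i(\Phi,\gamma)\neq0$, then $\Phi$ has a critical point in $Q_r(\gamma)$.
\item[(b)] If $\Phi_\theta\in\cC^1$ and $\gamma_\theta$ depend continuously on $\theta$ in an interval, then $i(\Phi_\theta,\gamma_\theta)$ is constant.
\item[(c)] If $\Psi(u,v)=\Phi(u)+\Phi(v)$, then $i(\Psi,(\gamma',\gamma))=i(\Phi,\gamma')\,i(\Phi,\gamma)$.
\item[(d)] Let $Y=Y^+\oplus Y^-$, $\Phi\leq0$ on $Y^-$, and $\Phi(u)\to-\infty$ as $|u|\to\infty$. Let $S$ be a sphere about $0$ in $Y^+$, let $e\in Y^+\setminus\{0\}$, and suppose that $0<a<\inf_S\Phi$ and $\sup_{\R^+e\oplus Y^-}\Phi<b$. Then $\Phi$ has a critical point in $\Phi^{-1}[a,b]$.

Suppose further that all such points are covered by finitely many disjoint balls $Q_r(\gamma_j)$, that the pairs $(\Phi,\gamma_j)$ have a common constant $\kappa$, and that all critical points in these balls have values in $(a,b)$. Then $i(\Phi,\gamma_j)\neq0$ for some $j$.
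\end{itemize}
\end{Lem}

\begin{proof}
For smooth functions, (a)--(c) are standard properties of the index. They pass to $\cC^1$ functions by approximation and compactness.

In (d), the first claim is the second one with no balls. Let $M$ be a large half-ball in $\R^+e\oplus Y^-$. After an approximation, $\Phi$ is smooth, $\Phi<a$ on $\partial M$, $\Phi>a$ on $S$ and $\Phi<b$ on $M$. Since $\partial M$ links $S$, the class of $M$ is nonzero in $H_*(Y,Y\setminus S)$, hence also in $H_*(\{\Phi\leq b\},\{\Phi\leq a\})$. Thus the maximal invariant set $I$ in $\Phi^{-1}[a,b]$ has nonzero homology index. An orbit in $I$ that is not contained in one ball runs from some $Q_{r/2}(\gamma_j)$ to some $Q_{r/2}(\gamma_l)$, and $\Phi$ drops along it by at least $\kappa r$. Therefore $\Phi(\gamma_j)>\Phi(\gamma_l)$. So the maximal invariant sets in the balls form a Morse decomposition of $I$, and the Morse inequalities give the claim.
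\end{proof}

\section{Variational setting}\label{sec:setting}

In Sections \ref{sec:setting}--\ref{sec:bounds} we assume (V), (F1)--(F4) and (F5$'$). We write $|\cdot|_s$ for the $L^s$-norm. For integers $n\geq5$ put
$$\T_n:=\R^N/n\Z^N,\qquad X_n:=H^1(\T_n)^K,\qquad F_n(x,u):=F(x,u)+|u|^p/n,$$
and let $f_n,G_n,H_n$ correspond to $F_n$. Functions on $\T_n$ are identified with periodic functions on $\R^N$. The index $n=\infty$ stands for the original problem on $\T_\infty:=\R^N$.

Let $\cB$ be the bilinear form of $L$. By Floquet theory \cite{RS}, the spectrum of $L$ on $\T_n$ lies in $\sigma(L)$. Hence $X_n=X_n^+\oplus X_n^-$, and $\langle u,v\rangle:=\cB(u^+-u^-,v)$ defines a norm $\|\cdot\|$ equivalent to the $H^1$-norm, uniformly in $n$. A {\em solution on $\T_n$} is a critical point of
$$\J_n(u):=\frac12\|u^+\|^2-\frac12\|u^-\|^2-\int_{\T_n}F_n(x,u)\,dx.$$
If $\J_n'(u)u=0$, then
\begin{equation}\label{energy}
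\J_n(u)=\int_{\T_n}H_n(x,u)\,dx=\int_{\T_n}H(x,u)\,dx+\frac{p-2}{2n}|u|_p^p.
\end{equation}
For each $\eta>0$ there is $C_\eta$, independent of $n$, such that
\begin{equation}\label{growth}
|f_n(x,u)|\leq\eta|u|+C_\eta|u|^{p-1}.
\end{equation}
Since $p<2^*$, the usual bootstrap shows that a bound for a solution in $H^1$ on all unit balls gives a bound in $W^{1,\infty}$, and that solutions in $X$ tend to $0$ at infinity.

Let $\mu:=\dist(0,\sigma(L))$, and fix $\delta>0$ such that $|f_n(x,u)|\leq\mu|u|/2$ for $|u|\leq2\delta$ and all $n$. As $\mu|u|_2\leq|Lu|_2$, every nontrivial solution satisfies $|u|_\infty>2\delta$. We put
$$Z(u):=\{x\in\T_n:\ |u(x)|\geq2\delta\}.$$

Consider a bounded sequence $u_n\in X_n$, where $n\to\infty$, possibly along a subsequence. We say that $u_n\to u$ {\em locally} if $u_n\rightharpoonup u$ in $H^1_{loc}(\R^N)^K$; then $u\in X$. A {\em profile} of $(u_n)$ is a local limit of a subsequence of $u_n(\cdot+y_n)$, where $y_n\in\Z^N$.

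\begin{Lem}\label{LemLocal}
(a) If $u_n\to u$ locally, then $u_n^\pm\to u^\pm$ locally and $\|u\|\leq\liminf\|u_n\|$.\\
(b) For $w\in X^+$ there are $w_n\in X_n^+$ such that $w_n\to w$ locally and $\|w_n\|\to\|w\|$.\\
(c) If $0$ is the only profile of $(u_n)$, then $|u_n^\pm|_p\to0$.
\end{Lem}

\begin{proof}
Let $s>\max_i|V_i|_\infty$. Any local limit $v$ of $(L+s)^{-1}u_n$ solves $(L+s)v=u$, so $(L+s)^{-1}u_n\to(L+s)^{-1}u$ locally. On $\sigma(L)$, the indicator function of $(0,\infty)$ is a uniform limit of polynomials in $(t+s)^{-1}$. Hence $u_n^\pm\to u^\pm$ locally.

Take cutoff functions $\chi_n$ supported in $(-n/2,n/2)^N$ such that $\chi_nz\to z$ for all $z\in X$, and regard $\chi_nz$ as an element of $X_n$. Then $\langle u_n,\chi_nz\rangle=\cB(u_n^+-u_n^-,\chi_nz)\to\langle u,z\rangle$. In particular $\|\chi_nz\|\to\|z\|$. Taking $z=u$ completes (a), and $w_n:=(\chi_nw)^+$ gives (b).

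In (c), part (a) and Rellich's theorem show that $\sup_Q|u_n^\pm|_{L^p(Q)}\to0$, where $Q$ runs over the unit cubes. Now use $|v|_p^p\leq C\sup_Q|v|_{L^p(Q)}^{p-2}\|v\|^2$.
\end{proof}

\begin{Lem}\label{LemSol}
Let $u_n$ be solutions on $\T_n$ with $\|u_n\|\leq C$, where $n\to\infty$.
\begin{itemize}
\item[(a)] Every profile $u$ is a locally uniform limit, solves \eqref{eq} and satisfies $\J(u)\leq\limsup\J_n(u_n)$. If all $u_n\neq0$, there is a nonzero profile.
\item[(b)] If $\dist(x_n,Z(u_n))\to\infty$, then $u_n(x_n)\to0$.
\item[(c)] $Z(u_n)$ is covered by $\ell$ unit balls, where $\ell$ depends only on $C$. Along a subsequence, $\J_n(u_n)$ tends to a sum of at most $\ell$ energies of profiles.
\end{itemize}
The same holds for a bounded sequence of solutions in $X$.
\end{Lem}

\begin{proof}
The $u_n$ are bounded in $W^{1,\infty}$. So (a) follows from \eqref{energy} and Fatou's lemma, with $y_n$ near $Z(u_n)$ for the last claim. In (b), a profile taken near $x_n$ is bounded by $2\delta$ and therefore vanishes.

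A ball of radius $1/2$ centered in $Z(u_n)$ carries a fixed positive amount of $|u_n|_2^2$. This gives the covering. Along a subsequence, the covering balls form at most $\ell$ groups of bounded diameter whose mutual distances tend to infinity, and each group gives a profile. By (b) and \eqref{growth}, for any $\eta>0$ and large $n$ we have $H_n(x,u_n)\leq\eta|u_n|^2$ outside a neighborhood of fixed size of these groups. Now (c) follows from \eqref{energy}.
\end{proof}

\begin{Lem}\label{LemLink}
There are $\rho,d>0$ such that $\J_n(u)\geq d$ for all $n\leq\infty$ and $u\in X_n^+$ with $\|u\|=\rho$. Moreover $d\leq c_*<\infty$. If $b>c_*$, then for large finite $n$ there is a finite combination of eigenfunctions $e_n\in X_n^+\setminus\{0\}$ such that $\sup_{\R^+e_n\oplus X_n^-}\J_n<b$.
\end{Lem}

\begin{proof}
The first claim follows from \eqref{growth}, and it gives $d\leq c_*$. Let $w\in X^+\setminus\{0\}$, take $w_n$ from Lemma \ref{LemLocal}(b), and choose $e_n$ with $\|e_n-w_n\|\leq1/n$. Suppose that $\J_n(t_ne_n+v_n)\geq0$, where $t_n\geq0$ and $v_n\in X_n^-$. Then
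$$\|v_n\|^2+2\int_{\T_n}F(x,t_ne_n+v_n)\,dx\leq t_n^2\|e_n\|^2.$$
If $t_n\to\infty$, then along a subsequence $e_n+v_n/t_n\to w+v\neq0$ locally, with $v\in X^-$. By (F5$'$) and Fatou's lemma this contradicts the last inequality. Hence we may assume that $t_n\to t$ and $v_n\to v\in X^-$ locally, and then $\limsup\J_n(t_ne_n+v_n)\leq\J(tw+v)$. The same argument in $X$ shows that $\sup_{\R^+w\oplus X^-}\J<\infty$. It remains to choose $w$ so that this supremum is less than $b$.
\end{proof}

\section{Existence and multiplicity via linking and gluing}\label{sec:glue}

\begin{Th}\label{ThAbs}
Let $E>2c_*$. Suppose that the solutions on $\T_n$ with $\J_n\leq E$ are bounded in $X_n$, uniformly for all large finite $n$. Then for each $b>c_*$ system \eqref{eq} has a nontrivial solution with $\J\leq b$. Moreover it has infinitely many geometrically distinct solutions with $\J\leq E$.
\end{Th}

As in \cite{Sere,CZR}, we assume that there are only finitely many solutions up to translation and construct one with two distant bumps. Step 2 below is a variant of the discreteness of Palais-Smale sequences used in \cite{BD,SW}. To glue two solutions we place them in different copies of $X_n$ and rotate one copy into the other. This needs no linearization of $f$.

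\begin{proof}
Let $0<a<d$ and $c_*<b<E/2$.

{\em Step 1. Reduction to finite dimension, and existence.}
For large $n$ choose a finite sum $Y_n$ of full eigenspaces of $L$ on $\T_n$ that contains $X_n^-$ and $e_n$. Put $\Phi_n:=\J_n|_{Y_n}$. Both are invariant under integer translations. We take $Y_n$ so large that
\begin{itemize}
\item[(Y1)] $|\vp|_2+|\vp|_p\leq\|\vp\|/n$ for $\vp\perp Y_n$;
\item[(Y2)] every critical point of $\Phi_n$ with $\Phi_n\leq E$ is within $1/n$ of a solution on $\T_n$ with $\J_n\leq E$.
\end{itemize}
Property (Y1) can be achieved because the embeddings are compact. For (Y2), fix $n$. The critical points in question are bounded in $L^p$ by \eqref{energy}, independently of $Y_n$. They are then bounded in $X_n$, since $\|u\|^2=\int f_n(x,u)(u^+-u^-)\,dx$. The nonlinear part of $\J_n'$ is compact, so as $Y_n$ increases they subconverge to solutions.

By Lemmas \ref{LemIndex}(d) and \ref{LemLink}, the set $\cC_n$ of critical points of $\Phi_n$ with values in $[a,b]$ is nonempty. The solutions given by (Y2) are bounded and have energies in $[a-o(1),b+o(1)]$. Lemma \ref{LemSol}(a) now proves the first claim.

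Suppose from now on that the set $\cS$ of solutions of \eqref{eq} with $\J\leq E$ consists of finitely many $\Z^N$-orbits. Take $\ell$ from Lemma \ref{LemSol}(c) for the assumed bound. The set $D$ of sums of at most $\ell$ elements of $\J(\cS)$ is finite, so we may take $a,b\notin D$. The distances between distinct points of $\cS$ are bounded away from $0$, because $u(\cdot+y)\rightharpoonup0$ as $|y|\to\infty$. Since $b<E$, we can fix a small $r>0$ such that
\begin{equation}\label{isol}
\hbox{no solution with $\J\leq b$, including $0$, has another solution within distance $5r$.}
\end{equation}

{\em Step 2. The rotation.}
Let $U_n\neq0$ and $U_n'$ be solutions on $\T_n$ with energies at most $b+o(1)$ and $\dist(Z(U_n),Z(U_n'))\to\infty$. We allow $U_n'=0$, with $\dist(\cdot,\emptyset)=\infty$. Put
$$\Omega_n:=\{x\in\T_n:\ \dist(x,Z(U_n))\leq\dist(x,Z(U_n'))\}.$$
For $\xi=(u,v)$ and $0\leq\theta\leq\pi/2$ let $\widehat F_n(x,\xi):=F_n(x,u)+F_n(x,v)$ and
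\begin{gather*}
R_\theta\xi:=(u\cos\theta+v\sin\theta,\ v\cos\theta-u\sin\theta),\qquad\Gamma_n(\theta):=(U_n'\cos\theta,\ U_n+U_n'\sin\theta),\\
\Psi_{n,\theta}(\xi):=\frac12\cB(\xi,\xi)-\int_{\Omega_n}\widehat F_n(x,\xi)\,dx-\int_{\T_n\setminus\Omega_n}\widehat F_n(x,R_\theta\xi)\,dx.
\end{gather*}
Here $\cB(\xi,\xi)=\cB(u,u)+\cB(v,v)$ is invariant under $R_\theta$. We claim that for $\xi_n\in Y_n^2$ and any $\theta_n$,
\begin{equation}\label{discrete}
\|\xi_n-\Gamma_n(\theta_n)\|\leq5r,\quad\nabla\big(\Psi_{n,\theta_n}|_{Y_n^2}\big)(\xi_n)\to0\quad\Longrightarrow\quad\|\xi_n-\Gamma_n(\theta_n)\|\to0.
\end{equation}

By (Y1) and \eqref{growth}, the full gradient in $X_n^2$ also tends to $0$. We first show that $\zeta_n:=\xi_n-\Gamma_n(\theta_n)$ has no nonzero profile. After translating by $y_n\in\Z^N$ and passing to a subsequence, $U_n\to U$, $U_n'\to U'$ and $\xi_n\to\xi$ locally, and $\theta_n\to\theta$. There are three cases.
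\begin{itemize}
\item If $U\neq0$, then $|U|_\infty>2\delta$, so $y_n$ stays at a bounded distance from $Z(U_n)$. Hence $U'=0$, and $\Omega_n-y_n$ eventually contains any given ball. Both components of $\xi$ then solve \eqref{eq}, and $\|\xi-(0,U)\|\leq5r$. By \eqref{isol}, $\xi=(0,U)$.
\item If $U'\neq0$, then likewise $U=0$, both components of $R_\theta\xi$ solve \eqref{eq}, and $R_\theta\xi=(U',0)$. That is, $\xi=(U'\cos\theta,U'\sin\theta)$.
\item If $U=U'=0$, then $\|\xi\|\leq5r$ and $|L\xi|\leq2\eta|\xi|+2C_\eta|\xi|^{p-1}$ for every $\eta>0$. Testing with $\xi^+-\xi^-$ gives $\xi=0$, provided that $r$ was fixed small enough.
\end{itemize}
In each case the profile of $\zeta_n$ is zero, so $|\zeta_n^\pm|_p\to0$ by Lemma \ref{LemLocal}(c). The equations for $\xi_n,U_n,U_n'$ and \eqref{growth} now give
$$\|\zeta_n\|^2=\cB(\xi_n-\Gamma_n(\theta_n),\zeta_n^+-\zeta_n^-)\leq o(1)+C\eta+CC_\eta|\zeta_n^+-\zeta_n^-|_p.$$
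Since $\eta$ is arbitrary, \eqref{discrete} follows.

{\em Step 3. A critical point with nonzero index.}
Apply \eqref{discrete} with $U_n'=0$ and $\xi_n=(0,v_n)$, where $U_n$ is a solution within $1/n$ of an arbitrary point of $\cC_n$. Arguing by contradiction, we obtain two facts, uniformly in $\gamma\in\cC_n$. First, every critical point of $\Phi_n$ within $4r$ of $\gamma$ is within $o(1)$ of $\gamma$. Second, for large $n$ the pair $(\Phi_n,\gamma)$ is admissible with a constant independent of $n$ and $\gamma$.

By Lemma \ref{LemSol}(c), $\dist(\Phi_n(\gamma),D)\to0$ uniformly. Since $a,b\notin D$, all critical points in $Q_r(\gamma)$ have values in $(a,b)$ for large $n$. We apply Lemma \ref{LemIndex}(d) to a maximal $4r$-separated subset of $\cC_n$. For all large $n$ this gives $\gamma_n\in\cC_n$ with $i(\Phi_n,\gamma_n)\neq0$. Let $U_n$ be a solution associated with $\gamma_n$ by (Y2).

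{\em Step 4. Gluing.}
Let $k$ be an integer larger than the diameters of all sets $\{|u|\geq\delta\}$, $u\in\cS$. Since $Z(U_n)$ is covered by $\ell$ unit balls, at most $C\ell^2k^N$ classes $z\in\Z^N/n\Z^N$ satisfy $\dist(Z(U_n),Z(U_n)+z)<k$. Hence there is $R_k$, independent of $n$, such that for large $n$ some $z\in\Z^N$ satisfies
$$k\leq|z|\leq R_k,\qquad\dist(Z(U_n),Z(U_n)+z)\geq k.$$
By Lemma \ref{LemSol}(a) and the choice of $k$, we can take $n=n_k\geq k$ so large that, in addition, every solution $u$ on $\T_n$ with $\J_n(u)\leq E$ satisfies
\begin{equation}\label{no2}
\min\{|u(x)|,|u(x')|\}<\delta\qquad\hbox{whenever }k\leq|x-x'|\leq R_k.
\end{equation}

Put $U_n':=U_n(\cdot-z)$ and $\gamma_n':=\gamma_n(\cdot-z)$, and let $k\to\infty$. By \eqref{discrete}, for large $k$ the pairs
$$\big(\Psi_{n,\theta}|_{Y_n^2},\ (\gamma_n'\cos\theta,\gamma_n+\gamma_n'\sin\theta)\big),\qquad0\leq\theta\leq\pi/2,$$
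are all admissible. As $\Psi_{n,0}(u,v)=\J_n(u)+\J_n(v)$, their common index is $i(\Phi_n,\gamma_n)^2\neq0$. On the other hand, $\Psi_{n,\pi/2}(u,v)-\J_n(v)$ does not depend on $v$. So Lemma \ref{LemIndex}(a) and \eqref{discrete} give a critical point $v_n$ of $\Phi_n$ with $\|v_n-U_n-U_n'\|\to0$.

By Lemma \ref{LemSol}(b), $m_n:=\sup\min\{|U_n|,|U_n'|\}\to0$. For bounded $u$ we have $|f_n(x,u)|\leq\eta|u|+C_\eta|u|^2$. Together with $\cB(U_n,U_n')=\int f_n(x,U_n)U_n'\,dx$, this gives
\begin{align*}
|\J_n(U_n+U_n')-\J_n(U_n)-\J_n(U_n')|&\leq C\int_{\T_n}\big(\eta+C_\eta(|U_n|+|U_n'|)\big)|U_n||U_n'|\,dx\\
&\leq C\eta+CC_\eta m_n.
\end{align*}
Thus $\Phi_n(v_n)\leq2b+o(1)<E$. By (Y2) there are solutions $u_n$ on $\T_n$ with $\J_n(u_n)\leq E$ and $\|u_n-U_n-U_n'\|\to0$. All these solutions are uniformly Lipschitz, so $|u_n-U_n-U_n'|_\infty\to0$. For $x\in Z(U_n)$, both $|u_n(x)|$ and $|u_n(x+z)|$ are then at least $2\delta-o(1)$. This contradicts \eqref{no2}.
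\end{proof}

\section{A priori bounds}\label{sec:bounds}

\begin{Lem}\label{LemBound}
Assume (F7) and (F8), and let $E>0$. There are $n_0,C,\eta_0>0$ such that every nontrivial solution $u$ on $\T_n$, $n_0\leq n\leq\infty$, with $\J_n(u)\leq E$ satisfies $\|u\|\leq C$ and $\J_n(u)\geq\eta_0$.
\end{Lem}

\begin{proof}
All constants below are independent of $u$, $n$ and $y\in\R^N$.

{\em Step 1.} For every $\eta>0$ there is $C_\eta$ such that
\begin{equation}\label{form}
\int G_n(x,u)|\vp|^2\,dx\leq\eta|\nabla\vp|_2^2+C_\eta|\vp|_2^2\qquad\hbox{for }\vp\in H^1_0(B(y,2))^K.
\end{equation}
By \eqref{energy}, $|u|^{p-2}/n$ is bounded in $L^{p/(p-2)}$. Its contribution is thus at most $C|\vp|_p^2$, which has the required bound as $p<2^*$. It remains to estimate the contribution of $G$ on $A:=\{x\in B(y,2):G(x,u)\geq R\}$, for a large $R$. We use (F8) and $\int H\leq E$.

If $N\geq3$, then $\int_AG^{N/2}$ is small for large $R$, and the H\"older and Sobolev inequalities apply. If $N=1$, then $\int_AG\leq CE$ and $|\vp|_\infty^2\leq\eta|\vp'|_2^2+C_\eta|\vp|_2^2$. If $N=2$, put $s:=|\vp|^2/|\nabla\vp|_2^2$. Young's inequality $ts\leq t\log t+e^s$ with $t=RG$ gives
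$$Gs\leq G\log(RG)+e^s/R\leq2G\log G+e^s/R\quad\hbox{on }A.$$
By the Trudinger-Moser inequality, $\int_{B(y,2)}e^s\leq C$. So $\int_AGs\leq\eta$ for large $R$.

{\em Step 2.} The solution $u$ is bounded in $W^{1,\infty}$.\\
Let $m:=\sup_y\int_{B(y,1)}|u|^2\,dx<\infty$. Let $\chi$ be a cutoff function supported in $B(y,2)$ and equal to $1$ on $B(y,1)$. Testing the equation with $\chi^2u$ and using $f_nu=2F_n+2H_n$, we get
$$|\nabla(\chi u)|_2^2\leq Cm+2\int G_n(x,u)|\chi u|^2\,dx+2E.$$
By \eqref{form}, $|\nabla(\chi u)|_2^2+\int\chi^2F(x,u)\,dx\leq C(1+m)$. Given $\eta>0$, (F5$'$) and Egorov's theorem give $R$ such that $G(x,v)\geq1/\eta$ for all $|v|\geq R$ and all $x$ outside a periodic set of measure at most $\eta$ per unit cube. Therefore
$$\int_{B(y,1)}|u|^2\,dx\leq CR^2+\eta\int\chi^2F(x,u)\,dx+C\eta^{1-2/p}|\chi u|_p^2\leq CR^2+C(\eta+\eta^{1-2/p})(1+m).$$
Taking the supremum over $y$ and a small $\eta$, we obtain $m\leq C$. So $u$ is bounded in $H^1$ on unit balls, and hence in $W^{1,\infty}$.

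{\em Step 3.} There are $\rho_0,\eta_0>0$ and $n_0>2\rho_0$ such that $\int_{B(y,\rho_0)}H(x,u)\,dx\geq\eta_0$ for all $y\in Z(u)$, if $n\geq n_0$.\\
Otherwise, translations and Step 2 give in the limit a function $v\in W^{1,\infty}(\R^N)^K$, $v\neq0$, with $Lv=f(x,v)$ and $H(x,v)=0$ a.e. Write $f=f(x,v(x))$. Put $M:=f\otimes f/(f\cdot v)$ where $f\neq0$, and $M:=0$ elsewhere. By (F7), $M$ is a well-defined symmetric matrix, $0\leq M\leq\lambda$, and $Lv=Mv$. For $\vp\in X$,
$$\cB(\vp,\vp^+-\vp^-)-\int M\vp\cdot(\vp^+-\vp^-)\,dx\geq\|\vp\|^2-\lambda|\vp^+|_2^2\geq(1-\lambda/\lambda^+)\|\vp\|^2.$$
Hence $\|\vp\|\leq C|(L-M)\vp|_2$. Take $\vp=\chi(\cdot/R)v$, with $\chi$ centered at $0$ and $R\geq1$. Then
$$\|v\|_{H^1(B(0,R))}\leq CR^{-1}\|v\|_{H^1(B(0,2R))}.$$
After $N$ iterations the left side is $O(R^{-N/2})$. So $v=0$, a contradiction.

{\em Step 4.} Since $Z(u)\neq\emptyset$, Step 3 and \eqref{energy} give $\J_n(u)\geq\eta_0$. They also give $\eta_0|Z(u)|\leq|B(0,\rho_0)|E$. Finally
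$$\mu|u|_2\leq|Lu|_2\leq\frac\mu2|u|_2+C|Z(u)|^{1/2},$$
which bounds $|u|_2$, $|Lu|_2$ and hence $\|u\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th1}]
By Lemma \ref{LemBound}, Theorem \ref{ThAbs} applies for each $E>2c_*$. This proves (b). It also shows that the infimum of $\J$ over the nontrivial solutions lies in $(0,c_*]$. A minimizing sequence is bounded by Lemma \ref{LemBound}. By Lemma \ref{LemSol}(a) it has a nonzero profile $u$, which is a ground state.

Now assume (F1)--(F6). By \cite[Lemma 3.2 and Remark 3.3(a)]{Med}, every $v\in\cN$ maximizes $\J$ on $\R^+v\oplus X^-$, and
$$F(x,tv)\geq F(x,v)+\tfrac12(t^2-1)f(x,v)v\qquad\hbox{for }t\geq0,\ v\in\R^K.$$
With $t=s/|v|$, this inequality, (F4) and \eqref{growth} give, for all $s,\eta>0$,
$$H(x,v)\geq s^2G(x,v)-F(x,sv/|v|)\geq s^2\big(G(x,v)-\eta-C_\eta s^{p-2}\big).$$
So $H>0$ wherever $G>0$, and (F7) holds. Taking $\eta=1$ and $s^{p-2}=G/(4C_1)$, we get $H\geq cG^{p/(p-2)}$ for $G\geq2$. Since $p/(p-2)>\max\{1,N/2\}$, (F8) holds too. Finally $u\in\cN$, so $c_*\leq\inf_\cN\J\leq\J(u)\leq c_*$.
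\end{proof}

For Theorem \ref{Th3} we modify $F$ above a height $A$ and show that, for a suitable $A$, a solution with bounded energy cannot exceed this height. The level set estimate follows the method of Talenti \cite{Tal}.

\begin{proof}[Proof of Theorem \ref{Th3}]
We first treat the case of $h(|u|)$. Let $g(t):=\int_0^t2h(s)s^{-3}\,ds$. The radial derivative of $G$ is $2H/|u|^3$, so $g(|u|)\leq G(x,u)\leq Cg(|u|)$. Thus $g$ is nondecreasing and unbounded, and $g(t)\leq Ct^{p-2}$ for $t\geq1$.

Fix $E:=3c_*$. For large $A$ put $g_A:=g(2A)\geq1$ and $F^A:=F+(|u|-A)_+^p$. Then $F^A$ satisfies (F1)--(F5), and its minimax level is at most $c_*$. Let $u$ be a solution for $F^A_n$ on $\T_n$ with energy at most $E$, where $n\leq\infty$ is large. Put $w:=|u|$ and $\nu(t):=|\{w>t\}|$. We have
$$\int_{\T_n}H_n^A\,dx\leq E,\qquad H_n^A\geq h(w)+\frac{p-2}2\Big((w-A)_+^p+\frac{w^p}n\Big).$$
In particular $\nu(t)\leq Cnt^{-p}$ for finite $n$. As $N\geq2$, this is less than $|\T_n|/2$ if $t$ stays away from $0$ and $n$ is large. The isoperimetric inequality, whose constant on $\T_n$ is independent of $n$ by scaling, then gives
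\begin{equation}\label{iso}
\operatorname{Per}\{w>t\}\geq c\,\nu(t)^{1-1/N}.
\end{equation}
This also holds for $n=\infty$. In Steps 1 and 2 the constants are independent of $A$, $n$ and $u$.

{\em Step 1.} If $A$ is large and $m:=\max w>A$, then $\nu(A/2)\geq1/(g_AA^2)$.\\
Considering $w\leq2A$ and $w>2A$ separately, we find that $f_n^A(x,u)u+w^2\leq C(g_AA^2+H_n^A)$. Let $\psi$ be Lipschitz, nondecreasing and zero on $[0,A/4]$. Testing the equation with $\psi(w)u/w$ gives
\begin{equation}\label{test}
\int\psi'(w)|\nabla w|^2\,dx\leq C\int(g_AA^2+H_n^A)\frac{\psi(w)}w\,dx.
\end{equation}
If the claim fails, these two inequalities bound $z:=(w-A/2)_+$ in $H^1$, and hence in $L^p$. By Kato's inequality, $-\Delta w\leq Cm^{p-1}$. So the mean of $w$ over a ball of radius $cm^{1-p/2}$ about a maximum point is at least $3m/4$, and the mean of $z$ is at least $m/4$. Thus $|z|_p^p\geq cm^{p-N(p-2)/2}$. The exponent is positive, so this is impossible for large $A$.

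{\em Step 2.} There are arbitrarily large $A$ for which all the above solutions satisfy $w\leq A$.\\
Suppose that $\max w>A$, and let $A/4<t<A/2$. Using \eqref{test} with $\psi(w)=\min\{(w-t)_+/\tau,1\}$ and then Step 1, we get
$$\frac1\tau\int_{\{t<w<t+\tau\}}|\nabla w|^2\,dx\leq C\big(g_AA\nu(t)+1/A\big)\leq Cg_AA\nu(t).$$
The coarea formula, the Cauchy-Schwarz inequality and \eqref{iso} yield, for a.e. such $t$,
$$-\nu'(t)\geq\frac{c\,\nu(t)^{1-2/N}}{g_AA}\geq\frac{cA^{-p(1-2/N)}}{g_AA}.$$
Here we used Step 1 and $g_AA^2\leq CA^p$. Put $\alpha:=2-p(1-2/N)>0$. Since $h(t)=t^3g'(t)/2$,
$$E\geq\int_{A/4}^{A/2}h(t)(-\nu'(t))\,dt\geq cA^\alpha\,\frac{g(A/2)-g(A/4)}{g(2A)}.$$
Suppose that this holds for all large $A$. Summing over dyadic $A$ improves any bound $g(t)=O(t^\beta)$ to $g(t)=O(t^{(\beta-\alpha/2)_+})$. After finitely many steps $g$ is bounded, a contradiction.

{\em Step 3.} Fix $A$ as in Step 2. We show that $\|u\|\leq C$.\\
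The solutions are now bounded in $W^{1,\infty}$. Let $t_0:=\max\{t\geq0:g(t)=0\}$; we may assume that $t_0<A$. Both $F(x,v)$ and $f(x,v)$ vanish for $|v|\leq t_0$. So the periodic functions $\omega_t(x):=\sup_{0<|v|\leq t}|f(x,v)|/|v|$ tend to $0$ boundedly a.e. as $t\downarrow t_0$. The H\"older and Sobolev inequalities on unit cubes give $|\omega_tu|_2\leq o(1)\|u\|$. Hence, for some fixed $t_1\in(t_0,A)$ and large $n$,
$$\|u\|\leq C|Lu|_2\leq\tfrac12\|u\|+C\nu(t_1)^{1/2}.$$
Choose a compact interval $I\subset(t_0,t_1)$ with $\int_Ih>0$. By the coarea formula and \eqref{iso},
$$CE\geq\int h(w)|\nabla w|\,dx\geq c\,\nu(t_1)^{1-1/N}\int_Ih(t)\,dt.$$
This bounds $\nu(t_1)$, and therefore $\|u\|$.

Theorem \ref{ThAbs}, applied to $F^A$, gives infinitely many geometrically distinct solutions with energy at most $E$. By Step 2 with $n=\infty$ they satisfy $|u|\leq A$, so they solve \eqref{eq}.

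If $K=1$ and $h=h(u)$, use $F+(u-A_+)_+^p+(-u-A_-)_+^p$ instead. Steps 1 and 2 for $w=\max\{\pm u,0\}$ involve only one half-line, so $A_+$ and $A_-$ can be chosen independently. Step 3 is then applied to both signs.
\end{proof}

\section{Nonexistence of ground states}\label{sec:ex}

Here $V_i\equiv1$, so $\lambda^+=1$. All examples have the form $F=r^2G(x,r)$ with $r=|u|$. Then
$$H=\tfrac12r^3\partial_rG,\qquad f(x,u)=q(x,r)u,\quad\hbox{where }q=2G+2H/r^2.$$

\begin{proof}[Proof of Theorem \ref{Th2}(b)]
We use the classical one-dimensional obstruction, cf. \cite[Section 6]{BL}. Let $G=\frac12(1+(r^2-1)^3)$. Then $H=\frac32r^4(r^2-1)^2$, and $f(u)=u$ for $|u|=1$. So the stated assumptions hold. A solution $u\in X$ satisfies the conservation laws $|u'|^2=|u|^2(1-|u|^2)^3$ and $u_iu_j'=u_ju_i'$. If $u\neq0$, then at a maximum point of $|u|$ the vector $u'$ is both parallel and orthogonal to $u$. So $u'=0$ and $|u|=1$ there. By uniqueness for the initial value problem $u$ is constant, which is impossible.
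\end{proof}

For $N\geq2$ we first construct tall, narrow functions. We then choose $F$ so that they become solutions whose energies tend to a level that no solution attains.

Let $\cR:=(-\Delta+1)^{-1}$. For small $\eps>0$ we define a source $\rho$ and exponents $0<\beta<\beta_1<2^*-2$ as follows.
\begin{itemize}
\item If $N\geq3$, fix $\frac{N-2}2<\alpha<N-2$, $\beta:=1/\alpha$ and $\frac2\alpha<\beta_1<\frac4{N-2}$. Let $S$ be the Sobolev constant. Let $U$ be the Aubin-Talenti function, so that $-\Delta U=U^{2^*-1}$ and $\int U^{2^*}=S^{N/2}$. For a fixed $\Lambda\geq1$ put $\rho(x):=\eps^{-\alpha-2}(U^{2^*-1}1_{B(0,\Lambda)})(x/\eps)$.
\item If $N=2$, put $\beta:=1/2$, $\beta_1:=9$ and $\rho:=\eps^{-9/4}(1_{B(a,\eps)}-1_{B(-a,\eps)})$, where $|a|=\sqrt\eps$.
\end{itemize}
For a fixed $T\geq3$ let
$$v:=\cR\rho,\qquad D:=\{|v|\geq2T\},\qquad\tilde\rho:=|v|^\beta v1_D,\qquad u:=v+\cR\tilde\rho,\qquad W:=\frac{\rho+\tilde\rho}u1_D.$$

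\begin{Lem}\label{LemSpike}
As $\eps\to0$, the set $D$ shrinks to the origin, and $u\to0$ uniformly outside any neighborhood of the origin. For small $\eps$ we have $\supp\rho\subset D$, $u\in H^1\cap L^\infty$, $-\Delta u+u=Wu$, and
$$|u|\leq3T\ \hbox{ outside }D,\qquad|u|\geq T\ \hbox{ and }\ \tfrac12|u|^\beta\leq W\leq|u|^{\beta_1}\ \hbox{ on }D.$$
If $N\geq3$, then $\lim_{\Lambda\to\infty}\lim_{\eps\to0}\int W^{N/2}=S^{N/2}$. If $N=2$, then $\int_{D\setminus\supp\rho}Wu^2\to0$ and
\begin{equation}\label{height}
\eps^{1/4}|u|=\tfrac14\log(1/\eps)+O(1)\quad\hbox{on }\supp\rho.
\end{equation}
\end{Lem}

\begin{proof}
Let $N\geq3$, and put $\bar v:=\eps^{N-2-\alpha}(\eps+|x|)^{2-N}\leq|x|^{-\alpha}$. The kernel of $\cR$ is at most the Newtonian kernel and is asymptotic to it at $0$. So $0<v\leq C\bar v$ everywhere, and $v\geq c\bar v$ for $|x|\leq1$. In particular $D\subset B(0,d_\eps)$ with $d_\eps\to0$. The triangle inequality gives
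$$|x-y|^{2-N}\bar v(y)\leq C\bar v(x)\big(|x-y|^{2-N}+|y|^{2-N}\big).$$
Since $\tilde\rho(y)\leq C|y|^{-1}\bar v(y)1_{B(0,d_\eps)}$, we obtain $\cR\tilde\rho\leq Cd_\eps\bar v$. Hence
\begin{equation}\label{uv}
|u-v|\leq o(1)(1+|v|)\quad\hbox{on }\R^N.
\end{equation}
Moreover $\eps^\alpha v(\eps y)\to U_\Lambda(y)$ uniformly on $B(0,\Lambda)$, where $U_\Lambda:=(-\Delta)^{-1}(U^{2^*-1}1_{B(0,\Lambda)})$. Thus on $\supp\rho$ we have $u\to\infty$ and $\rho/u\leq C\eps^{-2}\leq Cu^{2/\alpha}$. With \eqref{uv}, this gives the pointwise claims. As $\tilde\rho/u\leq C|x|^{-1}1_{B(0,d_\eps)}$ tends to $0$ in $L^{N/2}$,
$$\int W^{N/2}\,dx\to\int_{B(0,\Lambda)}\big(U^{2^*-1}/U_\Lambda\big)^{N/2}\,dy.$$
Since $cU\leq U_1\leq U_\Lambda\uparrow U$, the right side tends to $S^{N/2}$ by dominated convergence.

Let $N=2$. The kernel of $\cR$ is $\frac1{2\pi}\log\frac1{|x|}+O(1)$ near $0$, and its gradient is $O(1/|x|)$. Therefore
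$$\pm\eps^{1/4}v=\tfrac14\log(1/\eps)+O(1)\ \hbox{ on }B(\pm a,\eps),\qquad|v(x)|\leq\frac{C\eps^{1/4}\log(1/\eps)}{\sqrt\eps+|x|}\ \hbox{ on }\R^2.$$
So $D$ shrinks to the origin and $\int|v|^{5/2}\to0$. It follows that $|u-v|_\infty\leq C|\tilde\rho|_{5/3}\to0$ and $\int|\tilde\rho u|\to0$. On $\supp\rho$ we have $0<\rho/u\leq\eps^{-2}\leq|u|^8$. All the claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th2}(a)]
Choose balls $B_j\subset(0,1)^N$, $j\geq1$, with disjoint closures. Let $\rho_j,u_j,D_j,W_j$ be the objects of Lemma \ref{LemSpike}, translated to the center of $B_j$, with $\Lambda=j$ and $\eps=\eps_j\to0$. We take $\eps_j$ so small that $D_j\subset B_j$ and $|u_j|\leq1$ outside $B_j$. We also arrange that, as $j\to\infty$,
\begin{equation}\label{limits}
\int W_j^{N/2}\to S^{N/2}\ \hbox{ if }N\geq3,\qquad\int_{D_j\setminus\supp\rho_j}W_ju_j^2\to0\ \hbox{ if }N=2.
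\end{equation}
A large $T$ and a small $\kappa\in(0,1)$ are fixed first. Then the small numbers $\eps_1,\ell_1,\eps_2,\ell_2,\dots$ are chosen in this order; the $\ell_j$ appear below.

{\em Step 1. Construction of $F$.} Put
\begin{align*}
P_j&:=D_j,&h_j&:=(1+1/j)\kappa W_j^{N/2}&&\hbox{if }N\geq3,\\
P_j&:=\supp\rho_j,&h_j&:=(1+1/j)\kappa/|P_j|&&\hbox{if }N=2.
\end{align*}
For $x\in D_j$ write $t=|u_j(x)|$. On $P_j$ the ratio $h_j/(W_jt^2)$ is as small as we wish: it is at most $2T^{\beta_1(N-2)/2-2}$ if $N\geq3$, and at most $\sqrt{\eps_j}$ if $N=2$. Define $b=b(x)$ by
$$t^b=W_j/2-h_j/t^2\ \hbox{ on }P_j,\qquad(2+b)t^b=W_j\ \hbox{ on }D_j\setminus P_j.$$
For large $T$ we have $\beta/2\leq b\leq\beta_1$. Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Put
$$G_0(x,r):=\chi(r)r^{b(x)}\ \hbox{ for }x\in\textstyle\bigcup_jD_j,\qquad G_0(x,r):=\chi\big(r/(3T)\big)r^{\beta_1}\ \hbox{ for all other }x\in[0,1)^N.$$
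Since $r\partial_rG_0\geq\beta G_0/2$, the associated functions $q_0,H_0$ satisfy
\begin{equation}\label{base}
q_0=0\ \hbox{ for }r\leq1,\qquad0\leq q_0\leq Cr^{\beta_1},\qquad r^2q_0\leq CH_0,
\end{equation}
where $C$ depends only on $\beta,\beta_1,\chi$.

Next we lower $H_0$ to $h_j$ at $r=t$. For $x\in P_j$ let $k:=H_0(x,t)$. Then
$$h_j<\beta W_jt^2/16\leq k\leq\beta_1W_jt^2/4.$$
Fix $\zeta\in\cC_0^\infty(-1,1)$ with $\zeta(0)=0$, $\zeta'(0)=1$ and $|\zeta'|\leq1$. Put
$$G(x,r):=G_0(x,r)-2t^{-3}(k-h_j)\,\ell_j\,\zeta\big((r-t)/\ell_j\big)\quad\hbox{for }x\in P_j.$$
Let $G:=G_0$ for all other $x\in[0,1)^N$, and extend $G$ periodically. We call the set of $(x,r)$ with $x\in P_j+\Z^N$ and $|r-t|<\ell_j$ the {\em $j$-th window}. For $x\in P_j$ and $r=t$ we have $H=h_j$ and $q=W_j$. In the $j$-th window, uniformly as $\ell_j\to0$,
\begin{equation}\label{window}
G=t^b+o(1),\qquad H=s+o(1),\qquad q=W_j+2(s-h_j)/t^2+o(1),
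\end{equation}
where $s=k-(k-h_j)\zeta'((r-t)/\ell_j)\in[h_j,2k]$.

Hence, for small $\ell_j$, conditions (F1)--(F5) hold with $p=2+\beta_1$, and the constant in (F2) does not depend on the parameters. Also $H>0$ wherever $F>0$, so (F7) holds. We have $q(x,|u_j|)=W_j$ on $D_j$, and $q(x,|u_j|)=0$ elsewhere. So $(u_j,0,\dots,0)$ solves \eqref{eq}. By \eqref{energy} and \eqref{limits}, its energy tends to
$$m_0:=\kappa S^{N/2}\ \hbox{ if }N\geq3,\qquad m_0:=\kappa\ \hbox{ if }N=2.$$
It remains to check the growth condition and to show that $\J>m_0$ at every nontrivial solution.

{\em Step 2. The case $N\geq3$.} We claim that $H\geq\kappa q^{N/2}$ everywhere. Outside the windows this follows, for small $\kappa$, from \eqref{base} and $\beta_1(N-2)/2<2$. In a window, consider the concave function
$$s\mapsto s-\kappa\big(W_j+2(s-h_j)/t^2\big)^{N/2}.$$
At $s=h_j$ it equals $\kappa W_j^{N/2}/j$. At $s=2k$ it is at least $2k-((1+\beta_1)W_j)^{N/2}\geq k$, for large $T$. So it is bounded away from zero on $[h_j,2k]$, and the claim follows from \eqref{window}. In particular $G^{N/2}=O(H)$.

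A nontrivial solution $u$ satisfies
$$|\nabla u|_2^2<|\nabla u|_2^2+|u|_2^2=\int q(x,|u|)|u|^2\,dx\leq S^{-1}|q(\cdot,|u|)|_{N/2}\,|\nabla u|_2^2.$$
Thus $\J(u)=\int H\geq\kappa\int q^{N/2}>\kappa S^{N/2}$.

{\em Step 3. The case $N=2$.} Outside the windows, $G\log G=O(H)$ by \eqref{base}. In the $j$-th window, \eqref{height} and \eqref{window} give $G\leq C\eps_j^{-2}/\log(1/\eps_j)$ and $H\geq c\kappa\eps_j^{-2}$. So $G\log G=O(H)$ there too, uniformly in $j$.

Suppose that $u\neq0$ is a solution with $\J(u)\leq\kappa$. Let $\omega_j$ be the set of $x$ for which $(x,|u(x)|)$ lies in the $j$-th window. Write
$$f(x,u)=\sum_j2Gu1_{\omega_j}+f_0.$$
Then $|f_0|\leq C|u|^{p-1}$ and $|f_0||u|\leq CH$. Indeed, this is \eqref{base} outside the windows, and $f_0=2Hu/|u|^2$ inside them. Hence $|f_0|^{p'}\leq CH$, where $p'=p/(p-1)$. The kernel of $\cR$ belongs to $L^p(\R^2)$, so $|\cR f_0|_\infty\leq C\kappa^{1/p'}<1$ for small $\kappa$. If all $\omega_j$ were null sets, we would get $|u|<1$, hence $f(x,u)=0$ and $u=0$.

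Since $u$ is bounded, \eqref{height} shows that there is a largest $j$ with $|\omega_j|>0$. Write $\eps=\eps_j$ and $\tau:=2Gu1_{\omega_j}$. Below, $O(\cdot)$ and $o(\cdot)$ refer to $\eps\to0$ with $j$ and the earlier parameters fixed. They are uniform in $u$ and in the later parameters. We have $u=\cR\tau+O(1)$. For small $\ell_j$, \eqref{window} and $\int H\leq\kappa$ give
$$|\tau|\leq(1+o(1))\eps^{-9/4},\qquad|\omega_j|\leq\Big(\frac j{j+1}+o(1)\Big)2\pi\eps^2.$$
Pick $x_0\in\omega_j$. Choose coordinates so that the translate of $P_j$ containing $x_0$ consists of the discs $B(\pm a,\eps)$, with $x_0$ in the disc about $a$. The vectors $Q_\pm:=\pi^{-1}\eps^{1/4}\int_{B(\pm a,\eps)}\tau\,dx\in\R^K$ satisfy
\begin{equation}\label{charge}
|Q_+|+|Q_-|\leq\frac{2j}{j+1}+o(1).
\end{equation}
Near the origin, the other translates of $P_j$ contribute $O(|\tau|_1)=O(\eps^{-1/4})$ to $\cR\tau$. Therefore
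\begin{align*}
\eps^{1/4}u(x)&=\tfrac1{16}(Q_++Q_-)\log(1/\eps)+O(1)\qquad\hbox{for }\eps^{1/8}<|x|<2\eps^{1/8},\\
\eps^{1/4}u(x_0)&=\big(\tfrac12Q_++\tfrac14Q_-\big)\log(1/\eps)+O(1).
\end{align*}
For small $\eps$ there are no windows over this annulus. If $|u|\geq\eps^{-1/4}$ on all of it, then $H\geq c|u|^2$ there, and $\J(u)\geq c\eps^{-1/4}>\kappa$. So the first formula forces $Q_++Q_-=o(1)$. The second formula and \eqref{height} then give $|Q_\pm|=1+o(1)$. This contradicts \eqref{charge} if $\eps_j$ was chosen small enough.
\end{proof}

\end{document}
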